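\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pj}{\mathbb P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ff}{\mathfrak f}
\newcommand{\rp}{\varrho_+}
\newcommand{\rn}{\varrho_-}
\newcommand{\hF}{\widehat F}
\newcommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Short Proofs for Spectral Dynamics and\\ Fuglede--Kadison Determinants on Wreath Products}
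\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a nontrivial finite abelian group. Wang, Wang and Yang recently proved that the projective spectrum of a non-normal pencil in the Koopman representation of $G\wr\Z$ consists of the Julia set of a rational map and an explicit part of its Fatou set. We give a short, self-contained proof. An identity in the group ring diagonalizes the inversion problem, a growth estimate gives the converse, and the maximum principle identifies the Fatou set. The argument does not use the finite levels of the tree, and it applies unchanged to the left regular representation.

We also give short proofs of the other main results of that paper: the weak equivalence of the two representations, and the negative and positive answers to a question of Li and Thom on Fuglede--Kadison determinants. The positive answer extends to all countable amenable left-orderable groups.
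\end{abstract}

\noindent\textit{Keywords:} lamplighter groups, projective spectrum, Julia set, Koopman representation, Fuglede--Kadison determinant

\section{Introduction}\label{s1}

A measure-preserving action of a countable group $\Gamma$ on a probability space gives the \emph{Koopman representation} $\pi(g)\xi=\xi\circ g^{-1}$ on the square-integrable functions. The same formula on $\ell^2(\Gamma)$ gives the left regular representation $\lambda$. For unitary representations, $\rho_1\prec\rho_2$ means that $\norm{\rho_1(a)}\le\norm{\rho_2(a)}$ for all $a\in\C[\Gamma]$, and $\rho_1\sim_w\rho_2$ means that these norms are equal. The \emph{projective spectrum} $p(D)$ of a linear pencil $D(z)$ of operators is the set of points $[z]$ at which $D(z)$ has no bounded inverse \cite{Yang}.

When the action is self-similar, Schur complements often turn the spectral problem into the iteration of a rational map \cite{BG,DGL,GoY}. Grigorchuk--\.Zuk \cite{GZ} found the spectral measure of a Markov operator on $\Z_2\wr\Z$ in this way. Dicks--Schick \cite{DS} obtained it for general wreath products from a family of projections in the group ring, and Kambites--Silva--Steinberg \cite{KSS} gave a proof by automata. Grigorchuk--Simanek \cite{GS} studied a one-parameter family of selfadjoint operators on $\Z_2\wr\Z$. Zu--Yang--Lu \cite{ZYL} passed to a non-normal pencil, for which the following question arises.

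\medskip
\noindent\textbf{Spectral-dynamics question.} Which points of the Julia and Fatou sets of the rational map belong to the projective spectrum?
\medskip

Let $G$ be an abelian group of finite order $r\ge2$, and let $t$ be the shift in $\Gamma_G=G\wr\Z$. Put $e=\frac1r\sum_{g\in G}g$ and $Y=t^{-1}e$. The pencil is
\[
D_G(z)=z_0+z_1(re-1)+z_2\,rY+z_3\,rY^*,\qquad D_{\rho,G}(z)=\rho(D_G(z)).
\]
We work in the linear coordinates
\[
\theta=z_0+(r-1)z_1,\quad \delta=z_0-z_1,\quad u=z_2,\quad v=z_3,
\]
and write $c=r^2uv$. The pencil and its rational map are then
\begin{gather}
D_G(z)=\delta(1-e)+\theta e+ruY+rvY^*,\label{pencil}\\
\hF([\theta:\delta:u:v])=[\theta\delta:\theta\delta-c:u\delta:v\delta].\label{map}
\end{gather}
The action defining $\pi$ is recalled in Subsection~\ref{ss:koop}. The Fatou set $\mathcal F(\hF)$, the Julia set $\mathcal J(\hF)$ and the subset $\mathcal F_\infty\subset\mathcal F(\hF)$ are recalled in Definition~\ref{def}. Wang--Wang--Yang \cite{WWY} answered the question by the next two theorems, of which the first is their main result.

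\begin{theorem}[{\cite[Theorem~1.1]{WWY}}]\label{t1}
If $G$ is a nontrivial finite abelian group, then
\[
p(D_{\pi,G})=\mathcal J(\hF)\cup\mathcal F_\infty .
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.2]{WWY}}]\label{t2}
Under the same hypothesis, $\pi\sim_w\lambda$ and
\[
p(D_{\pi,G})=p(D_{\lambda,G})=\{[z]\mid\theta\in E(u,v)\}\cup\mathcal J(\hF),
\]
where $E(u,v)=\{-r(uw+v\overline w)\mid w\in\C,\ |w|\le1\}$.
\end{theorem}

The only earlier proof of Theorem~\ref{t1} that we know is the one in \cite{WWY}. It restricts the pencil to the levels of a tree, derives the Schur recursion and a determinant formula, and decomposes each level by a rank computation and the Halmos--Wallen theorem. It then carries bounds on inverses backwards along the orbits of $\hF$. The Julia set is found by constructing sequences of singular points and treating the degenerate parameters case by case.

Our proof needs none of these steps. It consists of two independent statements about the roots of $\varrho^2-\theta\varrho+c$. Proposition~\ref{p:fatou} determines the Fatou set: normality makes the ratio of the smaller root to the larger one holomorphic, so its modulus cannot reach $1$. Proposition~\ref{p:inv} determines when the pencil is invertible: $D_G(z)$ is a product of two linear factors plus a multiple of $1-e$, and the inverse of that product becomes diagonal when compressed by $1-e$. The diagonal entries are exactly the numbers whose nonvanishing describes the Fatou set.

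Several ingredients come from earlier work. The projections in Lemma~\ref{l:alg} are those of Dicks--Schick \cite{DS}, and part (i) of that lemma is an instance of a fact about power partial isometries found in Roch \cite[Sec.~3]{Roch}. Our recurrence polynomials are those of \cite{WWY}. The product of linear factors is a Wiener--Hopf factorization, and it appears for fixed points of $\hF$ in \cite[Proposition~3.5]{WWY}. Here it is used at all relevant parameters through the Sherman--Morrison--Woodbury device. The growth estimate is of the kind used for Shnol's theorem on Schr\"odinger operators, and the normality argument is in the spirit of Sokal's proof of the Beraha--Kahane--Weiss theorem \cite{Sokal}.

The remaining result of \cite{WWY} concerns determinants. Let $\tau$ be the canonical trace of a group von Neumann algebra. For a $d\times d$ matrix $T$ over this algebra, the \emph{Fuglede--Kadison determinant} \cite{FK} is
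\[
\det T=\exp\int_{[0,\infty)}\log s\,d\mu_{|T|}(s),
\]
where $\mu_{|T|}$ is the spectral measure of $|T|$ with respect to $\operatorname{Tr}_d\otimes\tau$. Li--Thom \cite[Question~3.13]{LT} asked whether every injective square matrix over the complex group ring of an amenable group has positive determinant.

\begin{theorem}\label{t3}
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is an irrational real number $\alpha_*$ with the following property. Let $K$ be a discrete group, let $e\in\C[K]$ be a projection other than $0$ and $1$, and let $\beta,\gamma,\upsilon\in\C^\times$ satisfy $\upsilon^2=\beta\gamma$. Then
\[
\ff=2\upsilon\cos(\pi\alpha_*)+\beta t^{-1}e+\gamma et\in\C[K\wr\Z]
\]
satisfies $\ker\lambda(\ff)=\{0\}$ and $\det\lambda(\ff)=0$.
\item Let $\Gamma$ be a countable amenable left-orderable group. If $\mathbf A\in M_d(\C[\Gamma])$ and $\lambda(\mathbf A)$ is injective, then $\det\lambda(\mathbf A)>0$. In particular, this holds for $\Gamma=G_{tf}\rtimes_\sigma\Z$ with $G_{tf}$ countable torsion-free abelian and $\sigma\in\operatorname{Aut}(G_{tf})$.
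\end{enumerate}
\end{theorem}

This contains \cite[Theorem~1.3]{WWY}, where $\alpha_*$ is allowed to depend on $\tau(e)$ and (ii) is proved for $G_{tf}\rtimes_\sigma\Z$. For (i) we keep the idea of \cite{WWY} and only dispense with continued fractions. For (ii), two computations on F{\o}lner sets replace Mahler measures, subdiagonal algebras and skew fields.

Apart from textbook facts, we quote two results, and neither is used for Theorem~\ref{t1}. The first is Hulanicki's theorem \cite{Hul}: if $\Gamma$ is amenable, then $\rho\prec\lambda$ for every unitary representation $\rho$. The second is the identity $\det(ST)=\det S\det T$ for all elements $S,T$ of a finite von Neumann algebra with a faithful normal trace \cite{FK,HS}.

Section~\ref{s2} collects the algebraic identities. Theorems~\ref{t1} and~\ref{t2} are proved in Section~\ref{s3}, and Theorem~\ref{t3} in Section~\ref{s4}.

\section{Preliminaries}\label{s2}

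\subsection{The wreath product and its projections}\label{ss:alg}

In this subsection $K$ is any discrete group and $e\in\C[K]$ is a projection other than $0$ and $1$, so that $W=\tau(e)^{-1}>1$. In $\C[K\wr\Z]$ put $Y=t^{-1}e$ and $e_j=t^{-j}et^j$. Then $Y^*Y=e$. The projections $e_j$ are supported in different copies of $K$, so they commute and are independent with respect to $\tau$. For $k\ge0$ and $m\ge1$, define the projections
\[
\fp_k=(1-e_0)e_1\cdots e_k,\qquad
\fq_m=\fp_{m-1}-\fp_m=(1-e_0)e_1\cdots e_{m-1}(1-e_m).
\]
Thus $1-e=\fp_0\ge\fp_1\ge\cdots$, and
\begin{equation}\label{trace}
\tau(\fq_m)=(W-1)^2W^{-m-1}>0 .
\end{equation}

\begin{lemma}\label{l:alg}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $j,k\ge0$, the element $\fp_0Y^jY^{*k}\fp_0$ equals $\fp_k$ if $j=k$, and is zero otherwise.
\item The projections $t^j\fq_mt^{-j}$, where $m\ge1$ and $0\le j<m$, are mutually orthogonal.
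\item In any unitary representation, let $\xi$ be a unit vector in the range of $\fq_m$. Put $\xi_j=t^j\xi$ for $0\le j<m$, and $\xi_{-1}=\xi_m=0$. Then $\xi_0,\dots,\xi_{m-1}$ are orthonormal, and
\[
e\xi_0=0,\qquad e\xi_j=\xi_j\ \ (0<j<m),\qquad
Y\xi_j=\xi_{j-1},\quad Y^*\xi_j=\xi_{j+1}\ \ (0\le j<m).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $Y^j=e_1\cdots e_jt^{-j}$, the element equals $\fp_jt^{k-j}\fp_k$, which is $\fp_k$ for $j=k$. For $j>k$ it vanishes, because $\fp_j$ has the factor $e_{j-k}$ and $e_{j-k}t^{k-j}\fp_k=t^{k-j}e_0\fp_k=0$. For $j<k$, take adjoints.

(ii) We have $t^j\fq_mt^{-j}=(1-e_{-j})e_{1-j}\cdots e_{m-j-1}(1-e_{m-j})$. Compare the indices $(m,j)\ne(m',j')$. If $j<j'$, the first projection has the factor $1-e_{-j}$ and the second has the factor $e_{-j}$. If $j=j'$, use $\fq_m\fq_{m'}=0$.

(iii) Orthogonality follows from (ii). The vector $et^j\xi=t^je_j\xi$ is $0$ for $j=0$ and $j=m$, and is $t^j\xi$ for $0<j<m$. Now use $Y=t^{-1}e$ and $Y^*=et$.
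\end{proof}

\subsection{The Koopman and left regular representations}\label{ss:koop}

Until the end of Section~\ref{s3} we take $K=G$ and $e=\frac1r\sum_{g\in G}g$. Write $G$ additively and identify $G^{\N}$, with the uniform product measure, with the group $G[[x]]$ of formal power series. The self-similar action of $\Gamma_G$ used in \cite{SS,KSS,WWY} is
\[
t\cdot f=(1-x)f,\qquad g\cdot f=g+f\quad(g\in G),
\]
and $\pi$ is its Koopman representation. For each $k$, the action permutes the cylinders $f+x^kG[[x]]$.

\begin{lemma}\label{l:nonzero}
The base group $\bigoplus_\Z G$ acts freely on $G[[x]]$. For every $m\ge1$, we have $\pi(\fq_m)\ne0$ and $\lambda(\fq_m)\ne0$.
\end{lemma}

\begin{proof}
The element $\prod_jt^jg_jt^{-j}$ acts as translation by $\sum_j(1-x)^jg_j$. If some $g_j\ne0$, this finite sum is nonzero: clear the negative powers of $1-x$ and look at the top coefficient. So the base group acts freely.

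By \eqref{trace}, $\fq_m\ne0$, and hence $\lambda(\fq_m)\ne0$. The support of $\fq_m$ is a finite subset of the base group, so its elements move a sufficiently small cylinder to pairwise disjoint cylinders. Therefore $\pi(\fq_m)$ does not annihilate the indicator function of that cylinder.
\end{proof}

\subsection{Recurrence polynomials}

Define homogeneous polynomials in $z$ by
\[
P_0=1,\qquad P_1=\delta,\qquad P_{m+1}=\theta P_m-cP_{m-1}.
\]
Let $\rp,\rn$ be the roots of $\varrho^2-\theta\varrho+c$, labelled so that $|\rn|\le|\rp|$. The recurrence gives
\begin{equation}\label{first}
P_{m+1}-\rp P_m=\rn^m(\delta-\rp).
\end{equation}
In particular $|P_m|\le|\rp|^m+m|\delta-\rp|\,|\rp|^{m-1}$ for $m\ge1$. We record that
\begin{equation}\label{upper}
\limsup_{m\to\infty}|P_m|^{1/m}\le|\rp|,\qquad\text{and}\qquad P_m=\rn^m\ \text{ if }\delta=\rn .
\end{equation}
When $|\rn|<|\rp|$, put $\psi=\rn/\rp$ and
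\begin{equation}\label{hdef}
h_m=1+\frac{\delta-\rp}{\rp}\sum_{0\le k<m}\psi^k,\qquad 0\le m\le\infty .
\end{equation}
By \eqref{first} and the geometric series,
\[
h_m=\frac{P_m}{\rp^m}\quad(m<\infty),\qquad
h_\infty=\lim_{m\to\infty}h_m=\frac{\delta-\rn}{\rp-\rn}.
\]
Both the dynamics and the spectrum will be described by the set
\begin{align*}
\mathcal U&=\{[z]\mid |\rn|<|\rp|,\ \delta\ne\rn,\ P_m\ne0\text{ for all }m\ge0\}\\
&=\{[z]\mid |\rn|<|\rp|,\ \inf\nolimits_m|h_m|>0\}.
\end{align*}

\section{Spectral dynamics and weak equivalence}\label{s3}

\subsection{The Fatou set and the projective spectrum}

We use the definitions of \cite[Sec.~3.1]{WWY}, written in the coordinates $[\theta:\delta:u:v]$.

\begin{definition}\label{def}
Let $\Omega_\infty$ be the set of points of $\Pj^3$ whose orbit under $\hF$ never meets an indeterminacy point, that is, a common zero of the four polynomials in \eqref{map}. The Fatou set $\mathcal F(\hF)$ consists of the points having an open neighborhood, contained in $\Omega_\infty$, on which $\{\hF^n\}$ is a normal family. The Julia set is $\mathcal J(\hF)=\Pj^3\setminus\mathcal F(\hF)$. The set of attracting fixed points is
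\[
E_{1,\mathrm{att}}=\{[\theta:\delta:u:v]\mid\delta^2-\theta\delta+c=0,\ |c|<|\delta|^2\}.
\]
Finally, $\mathcal F_\infty$ consists of the points of $\mathcal F(\hF)$ whose orbit converges to some $[\theta':\delta':u':v']\in E_{1,\mathrm{att}}$ with $\max\{|u'/\delta'|,|v'/\delta'|\}\ge1/r$.
\end{definition}

The point $[0:1:0:0]$ is indeterminate, and $P_2=0$ there. A point with $\delta=0$ is either indeterminate or mapped to $[0:1:0:0]$. At every other point, $\hF$ is defined and replaces $\delta$ by $\theta-c/\delta$. Induction therefore gives
\begin{equation}\label{iter}
\Omega_\infty=\{[z]\mid P_m\ne0\text{ for all }m\},\qquad
\hF^n([z])=[\theta:P_{n+1}/P_n:u:v]\quad\text{on }\Omega_\infty .
\end{equation}
Since $P_2=\theta\delta-c$, we have $(\theta,c)\ne(0,0)$ on $\Omega_\infty$, and in particular $(\theta,u,v)\ne0$.

\begin{proposition}\label{p:fatou}
We have $\mathcal F(\hF)=\mathcal U$, and the orbit of $[z]\in\mathcal U$ converges to $[\theta:\rp:u:v]\in E_{1,\mathrm{att}}$. Consequently,
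\begin{equation}\label{Finf}
\mathcal F_\infty=\{[z]\in\mathcal U\mid|\rp|\le r\max\{|u|,|v|\}\}.
\end{equation}
\end{proposition}

\begin{proof}
On the open set where $|\rn|<|\rp|$, the functions $h_m$ are continuous and converge locally uniformly to $h_\infty$. Hence $\mathcal U$ is open, and on it $P_{n+1}/P_n=\rp h_{n+1}/h_n\to\rp$ locally uniformly. By \eqref{iter}, $\mathcal U\subset\mathcal F(\hF)$ and the orbits have the stated limit. This limit lies in $E_{1,\mathrm{att}}$ because $|c|=|\rp\rn|<|\rp|^2$.

Conversely, let $[z_*]\in\mathcal F(\hF)$. Choose a ball $B\subset\C^4\setminus\{0\}$ about $z_*$, lying over $\Omega_\infty$, on which a subsequence $\hF^{n_k}([z])$ converges locally uniformly to a holomorphic map $\Phi\colon B\to\Pj^3$. The equality $|\rn|=|\rp|$ forces $\operatorname{Im}(\theta^2\overline c)=0$, and $\delta=\rn$ forces $\delta^2-\theta\delta+c=0$. So the points over $\mathcal U$ are dense in $B$, and at these points $\Phi=[\theta:\rp:u:v]$. As the roots are bounded on $B$, continuity shows that
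\[
\Phi=[\theta:\varphi:u:v],\qquad\varphi(\theta-\varphi)=c,\qquad|\theta-\varphi|\le|\varphi|
\]
throughout $B$, for some function $\varphi\colon B\to\C$. This function is holomorphic because $(\theta,u,v)\ne0$, and it has no zeros because $(\theta,c)\ne(0,0)$.

Thus $\chi=(\theta-\varphi)/\varphi$ is holomorphic on $B$ and $|\chi|\le1$. It is not constant, since $\chi\theta^2=(1+\chi)^2c$ and the polynomials $\theta^2$ and $c$ are linearly independent. The maximum principle gives $|\chi|<1$. So at $z_*$ we have $|\rn|<|\rp|$ and $\varphi=\rp$. If $\delta=\rn$ at $z_*$, then $[z_*]$ would be a fixed point, and $\varphi(z_*)$ would be $\rn$. Hence $\delta\ne\rn$, and $[z_*]\in\mathcal U$.
\end{proof}

\begin{proposition}\label{p:inv}
Let $\rho$ be a unitary representation of $\Gamma_G$ with $\rho(\fq_m)\ne0$ for all $m\ge1$. Then $D_{\rho,G}(z)$ is invertible if and only if
\[
[z]\in\mathcal U\qquad\text{and}\qquad|\rp|>r\max\{|u|,|v|\}.
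\]
\end{proposition}

\begin{proof}
We omit $\rho$ from the notation and write $D=D_{\rho,G}(z)$ and $M=r\max\{|u|,|v|\}$.

\smallskip
\noindent\emph{Sufficiency.} Put $a=ru/\rp$ and $b=rv/\rp$, so that $|a|,|b|<1$ and $ab=\psi$. Since $Y^*Y=e$ and $\rp+\rn=\theta$, formula \eqref{pencil} reads
\[
D=R+(\delta-\rp)\fp_0,\qquad R=\rp(1+bY^*)(1+aY).
\]
As $\norm Y\le1$, the operator $R$ has the inverse $\rp^{-1}\sum_{j,k\ge0}(-a)^j(-b)^kY^jY^{*k}$. Recall that $1+ST$ is invertible if and only if $1+TS$ is. Take $S=(\delta-\rp)R^{-1}\fp_0$ and $T=\fp_0$. Then $1+ST=R^{-1}D$, while Lemma~\ref{l:alg}(i) gives
\begin{equation}\label{key}
1+TS=1+(\delta-\rp)\,\fp_0R^{-1}\fp_0=1+\frac{\delta-\rp}{\rp}\sum_{k\ge0}\psi^k\fp_k .
\end{equation}
The projections $\fp_k$ decrease. So the Hilbert space is the orthogonal sum of the range of $1-\fp_0$, the ranges of the $\fq_m$, and the intersection of the ranges of the $\fp_k$. By \eqref{hdef}, the operator \eqref{key} acts on these summands as the scalars $h_0$, $h_m$ and $h_\infty$, respectively. They are bounded away from zero because $[z]\in\mathcal U$. Hence $D$ is invertible.

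\smallskip
\noindent\emph{Necessity.} Let $D$ be invertible, and put $\varepsilon=\norm{D^{-1}}^{-1}$ and $\mu=(M^2+\varepsilon^2)^{1/2}$. We claim that
\begin{equation}\label{growth}
|P_m|\ge\varepsilon\mu^{m-1}\qquad(m\ge1).
\end{equation}
Passing to $D^*$ replaces $(\theta,\delta,u,v)$ by $(\overline\theta,\overline\delta,\overline v,\overline u)$ and preserves $|P_m|$, $M$ and $\varepsilon$. So we may assume $M=r|u|$. If $M=0$, then $\delta$ and $\theta$ are eigenvalues of $D$ by Lemma~\ref{l:alg}(iii), and \eqref{growth} follows from $P_m=\delta\theta^{m-1}$.

If $M>0$, put $x_j=P_j/(-ru)^j$. The recurrence becomes
\[
\delta x_0+rux_1=0,\qquad rvx_{j-1}+\theta x_j+rux_{j+1}=0\quad(j\ge1).
\]
For each $m\ge1$, the hypothesis on $\rho$ provides vectors $\xi_0,\dots,\xi_{m-1}$ as in Lemma~\ref{l:alg}(iii), and
\[
D\sum_{j<m}x_j\xi_j=-ru\,x_m\,\xi_{m-1}.
\]
With $s_m=\sum_{j<m}|x_j|^2$, this gives $M^2|x_m|^2\ge\varepsilon^2s_m$, and hence $s_{m+1}\ge(\mu/M)^2s_m$. Since $s_1=1$, we obtain $M|x_m|\ge\varepsilon(\mu/M)^{m-1}$, which is \eqref{growth}.

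By \eqref{growth}, no $P_m$ vanishes. Comparing \eqref{growth} with the first part of \eqref{upper} yields
\[
|\rp|\ge\mu>M\ge|c|^{1/2}\ge|\rn| .
\]
Since $\mu>|\rn|$, the second part of \eqref{upper} shows that $\delta\ne\rn$. Thus $[z]\in\mathcal U$ and $|\rp|>M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
By Lemma~\ref{l:nonzero}, Proposition~\ref{p:inv} applies to $\pi$. Together with Proposition~\ref{p:fatou}, it says that $D_{\pi,G}(z)$ is invertible exactly when $[z]\in\mathcal F(\hF)\setminus\mathcal F_\infty$. Take complements.
\end{proof}

\subsection{Weak equivalence and the elliptical region}

\begin{lemma}\label{l:ell}
We have $\theta\in E(u,v)$ if and only if $|\rp|\le r\max\{|u|,|v|\}$.
\end{lemma}

\begin{proof}
If $u=v=0$, both conditions say that $\theta=0$. Otherwise, both are homogeneous and symmetric in $u,v$, so we may assume that $ru=-1$ and $|v|\le|u|$. Then $|\rp\rn|=|c|\le1$, whence $|\rn|\le1$. The condition $\theta\in E(u,v)$ asks for a solution with $|w|\le1$ of
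\[
w+c\overline w=\theta,\qquad\text{equivalently}\qquad w-\rp=\rn(1-\rp\overline w).
\]
Taking moduli, we see that every solution $w\in\C$ satisfies
\[
(1-|\rn|^2)\,|1-\rp\overline w|^2=(1-|\rp|^2)(1-|w|^2).
\]
If $|\rp|=1$, then $w=\rp$ is a solution. If $|\rp|<1$, then $|c|<1$, so a solution exists, and the identity gives $|w|\le1$. If $|\rp|>1$, then $|\rn|<1$. Also $1-\rp\overline w\ne0$, since otherwise $w=\rp$ and $|\rp|=1$. The left side of the identity is then positive, so every solution has $|w|>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Proposition~\ref{p:inv} applies to both $\pi$ and $\lambda$, by Lemma~\ref{l:nonzero}. The formula for the two spectra thus follows from Proposition~\ref{p:fatou} and Lemma~\ref{l:ell}.

The group $\Gamma_G$ is solvable, so $\pi\prec\lambda$ by Hulanicki's theorem. The reverse containment is a case of a general result of Dudko--Grigorchuk \cite{DG}, but it can be checked directly. An element $g\ne1$ of $\Gamma_G$ acts by $f\mapsto(1-x)^nf+b$. We show that it has at most one fixed point. For $n=0$ this follows from Lemma~\ref{l:nonzero}, and after inverting $g$ we may assume $n>0$. The difference of two distinct fixed points would have an integer multiple of prime order $\ell$ annihilated by $(1-x)^n-1$. This is impossible, because the elements annihilated by $\ell$ form a free $\mathbb F_\ell[[x]]$-module, and the polynomial is nonzero modulo $\ell$.

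Since $\Gamma_G$ is countable and $G[[x]]$ is not, some $f$ has trivial stabilizer. Let $\eta_k$ be the indicator function of $f+x^kG[[x]]$, normalized in $L^2$. For each $g\ne1$, we have $\langle\pi(g)\eta_k,\eta_k\rangle=0$ for all large $k$. Hence, for $a,a'\in\C[\Gamma_G]$ and large $k$,
\[
\norm{aa'}_2=\norm{\pi(aa')\eta_k}\le\norm{\pi(a)}\,\norm{\pi(a')\eta_k}=\norm{\pi(a)}\,\norm{a'}_2 .
\]
Therefore $\lambda\prec\pi$.
\end{proof}

\section{Fuglede--Kadison determinants and the Li--Thom question}\label{s4}

\subsection{Groups with a nontrivial projection}

\begin{proof}[Proof of Theorem~\ref{t3}\textup{(i)}]
Let $n_1=2$, $n_{k+1}=2^{n_k!}$ and $\alpha_*=\sum_k1/n_k$. The binary expansion of $\alpha_*$ is infinite and has unbounded gaps, so $\alpha_*\notin\Q$. Moreover, $n_k\alpha_*$ is within $2n_k/n_{k+1}$ of an integer. Put $\kappa=2\upsilon\cos(\pi\alpha_*)$. After multiplying $\beta,\gamma,\upsilon$ by a positive constant, we may assume $|\kappa|+|\beta|+|\gamma|\le1$, so that also $|\upsilon|\le1$.

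We use the notation of Subsection~\ref{ss:alg}. By \eqref{trace}, $\sum_mm\,\tau(\fq_m)=1$. So the orthogonal projections of Lemma~\ref{l:alg}(ii) add up to the identity on $\ell^2(K\wr\Z)$. Lemma~\ref{l:alg}(iii) now gives the Dicks--Schick decomposition
\[
\lambda(\ff)\cong\bigoplus_{m\ge1}\mathcal B_m\otimes I_{\operatorname{ran}\lambda(\fq_m)},
\]
where $\mathcal B_m$ is the $m\times m$ tridiagonal matrix with $\kappa$ on the diagonal, $\beta$ above it and $\gamma$ below it. Each singular value of $\mathcal B_m$ is at most $1$ and contributes the mass $\tau(\fq_m)$ to $\mu_{|\lambda(\ff)|}$. The three-term recurrence for the ordinary determinants gives
\[
\det\mathcal B_m=\upsilon^m\,\frac{\sin((m+1)\pi\alpha_*)}{\sin(\pi\alpha_*)}\ne0,
\]
so $\lambda(\ff)$ is injective. All terms of the series
\[
\log\det\lambda(\ff)=\sum_{m\ge1}\tau(\fq_m)\log|\det\mathcal B_m|
\]
are nonpositive, and the term with $m=n_k-1$ is at most
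\[
(W-1)^2\,W^{-n_k}\Bigl(\log\frac{2\pi n_k}{|\sin(\pi\alpha_*)|}-n_k!\log2\Bigr).
\]
For every $W>1$, this tends to $-\infty$ as $k\to\infty$. Hence $\det\lambda(\ff)=0$.
\end{proof}

\subsection{Orderable groups: injectivity implies positive determinant}

Let $\Gamma$ be countable, amenable and left-orderable. By inversion, $\Gamma$ also has a total order invariant under right multiplication, and we fix one. Let $(F_n)$ be a left F{\o}lner sequence. The next lemma is an inequality of Jensen type, compare \cite{Arv}. The limit formula in its proof is the elementary Szeg\H{o}-type formula of Deninger \cite[Theorem~3.2]{Den}.

\begin{lemma}\label{l:jensen}
Let $a=\sum_ga_gg\in\C[\Gamma]$ be nonzero, and let $s$ be the least element of its support. Then $\det\lambda(a)\ge|a_s|$.
\end{lemma}

\begin{proof}
Replacing $a$ by $as^{-1}$, we may assume $s=1$. Denote compression to $\ell^2(F_n)$ by the subscript $n$. Since $g>1$ implies $gh>h$, the matrix $\lambda(a)_n$ is triangular, with all diagonal entries equal to $a_1$. Let $\varepsilon>0$ and $T=\lambda(a^*a+\varepsilon)$. Then $T_n\ge\lambda(a)_n^*\lambda(a)_n$, so $\det T_n\ge|a_1|^{2|F_n|}$.

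For fixed $k$, the diagonal entries of $(T_n)^k$ are uniformly bounded, and all but $o(|F_n|)$ of them equal $\tau(T^k)$ by the F{\o}lner condition. Approximating $\log$ uniformly by polynomials on $[\varepsilon,\norm T]$, we obtain
\[
\tau(\log T)=\lim_{n\to\infty}\frac{\log\det T_n}{|F_n|}\ge2\log|a_1|.
\]
As $\varepsilon\downarrow0$, the left side decreases to $2\log\det\lambda(a)$.
\end{proof}

To pass to matrices, we use the dimension count by which Tamari \cite{Tam} obtained the Ore condition.

\begin{proof}[Proof of Theorem~\ref{t3}\textup{(ii)}]
Let $S\subset\Gamma$ be a finite set containing the supports of the entries of $\mathbf A$. Choose $F=F_n$ with $d|F|>(d-1)|SF|$. Left multiplication by $\mathbf A$ embeds $\ell^2(F)^d$ in $\ell^2(SF)^d$. The image has dimension $d|F|$, and the $i$th coordinate subspace has codimension $(d-1)|SF|$, so the two meet in a nonzero vector. Take a preimage of this vector as the $i$th column of a matrix $\mathbf B\in M_d(\C[\Gamma])$. Then $\mathbf{AB}$ is diagonal, with nonzero diagonal entries $y_1,\dots,y_d\in\C[\Gamma]$. By multiplicativity and Lemma~\ref{l:jensen},
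\[
\det\lambda(\mathbf A)\,\det\lambda(\mathbf B)=\prod_{i=1}^d\det\lambda(y_i)>0 .
\]
Since $\det\lambda(\mathbf B)$ is finite, $\det\lambda(\mathbf A)>0$.

Finally, $G_{tf}\rtimes_\sigma\Z$ is solvable and hence amenable. Order $G_{tf}$ lexicographically by means of a basis of $G_{tf}\otimes\Q$. Consider the elements $(b,n)$ with $n>0$, or with $n=0$ and $b>0$. They form a semigroup which omits the identity and contains exactly one of $g,g^{-1}$ for each $g\ne1$. So $G_{tf}\rtimes_\sigma\Z$ is left-orderable.
\end{proof}

\section{Concluding Remark}

The proof shows why the projective spectrum is larger than the Julia set. Suppose that $\delta\ne\rn$ and that no $P_m$ vanishes. Since $|\rp\rn|=r^2|uv|$, Propositions~\ref{p:fatou} and~\ref{p:inv} become
\begin{align*}
[z]\notin\mathcal J(\hF)&\iff|\rp|>r\sqrt{|u|\,|v|},\\
[z]\notin p(D_{\pi,G})&\iff|\rp|>r\max\{|u|,|v|\}.
\end{align*}
The set $\mathcal F_\infty$ is the gap between the geometric mean and the maximum. In particular, the projective spectrum and the Julia set agree on the locus $|u|=|v|$.

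\end{document}
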